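# The optimal rate for the entropy of convolutions on the circle

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mu_1,\dots,\mu_n$ be $p$-invariant measures on $\mathbb T=\mathbb R/\mathbb Z$ with entropies $h_1,\dots,h_n$. We determine the largest possible value of $\log p-h(\mu_1*\cdots*\mu_n)$ up to a factor depending only on $p$. It is $\prod R(h_i)$, where $R$ is the least concave majorant of the square of the largest value of $\int\cos 2\pi x\,d\mu$ at a given entropy. The upper bound needs no ergodicity, and the lower bound is realized by Markov measures. As $h\to0$ we have $1-R(h)\sim2\kappa_p\,h/|\log h|$, where $\kappa_p=\sum_{j\ge1}(1-\cos 2\pi p^{-j})$. This gives the Convolution Theorem of Lindenstrauss, Meiri and Peres with the optimal rate of convergence, and a lower bound for the dimension of sum sets.

## 1. Introduction

Fix an integer $p\ge2$, prime or not, and let $\sigma_p(x)=px\pmod 1$. A Borel probability measure $\mu$ on $\mathbb T$ is *$p$-invariant* if $\sigma_p$ preserves it. Write $h(\mu)$ for its entropy, and call
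$$D(\mu)=\log p-h(\mu)$$
its *deficit*. The deficit vanishes only for Lebesgue measure $\lambda$.

Lindenstrauss, Meiri and Peres [7, Thm. 1.1] proved that $D(\mu_1*\cdots*\mu_n)\to0$ whenever the $\mu_i$ are ergodic and their normalized entropies $\bar h_i=h(\mu_i)/\log p$ satisfy $\sum\bar h_i/|\log\bar h_i|=\infty$. Their theorem gives no rate. We find the best rate that the entropies can guarantee.

For $0\le h\le\log p$ put
$$\rho(h)=\max\Big\{\int\cos2\pi x\,d\mu:\ \mu\text{ is $p$-invariant},\ h(\mu)\ge h\Big\},$$
and let $R$ be the least concave function on $[0,\log p]$ with $R\ge\rho^2$.

**THEOREM 1.1** (the Rate Theorem). *There is a constant $C_p$, depending only on $p$, such that the following hold for every $n\ge1$.*

(i) *Any $p$-invariant measures $\mu_1,\dots,\mu_n$ satisfy*
$$D(\mu_1*\cdots*\mu_n)\le C_p\prod_{i=1}^nR(h(\mu_i)).$$

(ii) *For any $h_1,\dots,h_n\in(0,\log p)$ there are ergodic $p$-invariant measures with $h(\mu_i)=h_i$ and*
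$$D(\mu_1*\cdots*\mu_n)\ge\frac13\prod_{i=1}^nR(h_i).$$
*One can take $\mu_i=\mu_j$ whenever $h_i=h_j$.*

In particular, the supremum of $D(\mu^{*n})$ over measures of entropy $h$ is comparable to $R(h)^n$, uniformly in both $h$ and $n$. The function $R$ behaves as follows at the ends of its domain.

**PROPOSITION 1.2.** *We have $(\log p-h)/\log p\le R(h)\le2(\log p-h)$, and*
$$1-R(h)\sim2\kappa_p\frac h{|\log h|}\quad\text{as }h\to0,\qquad\text{where }\ \kappa_p=\sum_{j\ge1}\big(1-\cos2\pi p^{-j}\big).$$

Since $R\le e^{-(1-R)}$, and $R(h)<1$ for $h>0$, we obtain an explicit form of the theorem.

**COROLLARY 1.3.** *There is $c_p>0$ such that any $p$-invariant measures with normalized entropies $\bar h_i$ satisfy*
$$D(\mu_1*\cdots*\mu_n)\le C_p\exp\Big(-c_p\sum_{i=1}^n\frac{\bar h_i}{1+|\log\bar h_i|}\Big).$$
*If all the entropies are sufficiently small, $c_p$ can be replaced by any prescribed number below $2\kappa_p\log p$. It cannot be replaced by a number above $2\kappa_p\log p$.*

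The series here diverges exactly when the series of [7] does, so the corollary contains the Convolution Theorem. Marton's inequality [8], $\bar d(\mu,\lambda)\le\sqrt{D(\mu)}$, converts it to a rate in the $\bar d$ metric. There is also a consequence for sum sets, which quantifies [7, Cor. 1.2].

**COROLLARY 1.4.** *Let $F_1,\dots,F_n\subset\mathbb T$ be nonempty closed sets with $\sigma_pF_i\subset F_i$. Then*
$$\dim_H(F_1+\cdots+F_n)\ge1-\frac{C_p}{\log p}\prod_{i=1}^nR(\log p\cdot\dim_HF_i).$$

**1.1. Background.** Hochman's inverse theorem [5] describes when convolution fails to increase entropy, but it does not quantify the increase. The closest quantitative results that we know are those of Varjú [11, Thms. 2 and 3], which do not assume invariance. Roughly, if two measures each lack at most $\alpha$ of the maximal entropy at all scales near a given one, their convolution lacks $O(\alpha^2|\log\alpha|^3)$ there. If one measure lacks $\alpha$ at nearly all scales and another has entropy $\beta$ per scale, convolution gains a constant times $\alpha\beta/(|\log\alpha||\log\beta|)$ per scale. Kittle [6] obtained related estimates for a quantity that he calls detail. Rossi and Shmerkin [9] treat $L^q$ dimensions under regularity assumptions.

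Iterating an estimate for two measures loses a factor at each step, and so does not identify the exponent. In Theorem 1.1 the total loss is bounded independently of $n$. Already for $n=2$ it gives $D(\mu*\nu)\le4C_pD(\mu)D(\nu)$, with no logarithm.

For binary sequences added without carries, the sharp inequality is due to Shamai and Wyner [10]. Gavalakis, Kontoyiannis, Sriramu and Wagner [3] prove exponential convergence on connected compact abelian groups for measures with densities of finite entropy. The only $p$-invariant measure with a density is $\lambda$.

We borrow two ideas. The first is to measure entropy after a random translation, which comes from Wang [13] and Varjú [11]. The second is Ginibre's correlation inequality [4].

**1.2. Overview.** Section 2 establishes the properties of $R$. Section 3 bounds the Fourier coefficients of a measure at the powers of $p$ by its entropy.

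In Section 4 we localize an invariant measure to windows of length $\ell$. Its local Fourier coefficients have mean square at most $R(h)$, up to a relative error of order $(1-R(h))/\log\ell$. In Section 5 we show that this bound is nearly attained only on a bounded number of frequency intervals of length $1/\ell$. Section 6 bounds the deficit in terms of local Fourier coefficients.

Section 7 proves Theorem 1.1(i) by taking exponentially long windows. The accumulated error is then bounded, and all but boundedly many frequency intervals are negligible. Section 8 treats sum sets, and Section 9 contains the examples for Theorem 1.1(ii).

*Notation.* We write $e(x)=e^{2\pi ix}$ and $\hat\nu(\xi)=\int e(\xi x)\,d\nu(x)$. The letters $c,C$ denote positive constants depending only on $p$, and $a\asymp b$ means $cb\le a\le Cb$. The variables $U,U',U_i$ are uniform on $[0,1]$ and independent of each other and of all previously introduced variables. We use freely that $h(\cdot)$ is affine and upper semicontinuous [12].

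## 2. The rate function

For $0\le r\le1$ define
$$J(r)=\max\Big\{h(\mu):\mu\text{ is $p$-invariant},\ \int\cos2\pi x\,d\mu\ge r\Big\},\qquad I(r)=\log p-J(r).$$
The function $I$ is the large deviation rate function for the sums $\sum_j\cos2\pi p^jx$, studied in [1].

The conditional law of $x$ given $\sigma_px$ lives on $p$ points, over which $e(\cdot)$ sums to zero. Its mean relative entropy from the uniform law is $D(\mu)$. Pinsker's inequality therefore gives
$$|\hat\mu(1)|^2\le2D(\mu),\qquad I(r)\ge r^2/2.\tag{1}$$
The function $J$ is concave and upper semicontinuous, hence continuous. By (1) it decreases strictly from $\log p$ to $0$, and $\rho$ is its inverse. In particular $\rho$ is concave, so $\rho^2\le R\le\rho$ and $R$ is decreasing. Since $r^2\le R(J(r))$, Jensen's inequality shows that every random variable $M$ with $|M|\le1$ satisfies
$$\mathbf E|M|^2\le R\big(\mathbf EJ(|M|)\big).\tag{2}$$

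**LEMMA 2.1.** *As $x\to0$, $J(1-x)\sim x|\log x|/\kappa_p$.*

*Proof.* Let the digits be independent, equal to $1$ with probability $t$ and to $0$ otherwise. The entropy is asymptotic to $t|\log t|$, and
$$\operatorname{Re}\hat\mu(1)=\operatorname{Re}\prod_{j\ge1}\big(1-t+te(p^{-j})\big)=1-\kappa_pt+O(t^2).$$
This gives the lower bound.

For the upper bound put $f(y)=1-\cos2\pi y$, and let $\mu$ be invariant with $\int f\,d\mu\le x$. Fix $m$ and $0<\varepsilon\le p^{-m-1}/4$. Let $B=\{\|y\|\ge\varepsilon\}$, where $\|y\|$ is the distance to $0$, and let $E=B\setminus\sigma_p^{-1}B$.

On $\sigma_p^{-j}E$ we have $\|y\|\ge(1-\varepsilon)p^{-j-1}$. For $0\le j\le m$ these sets therefore lie in $B$. They are disjoint, because a point of $\sigma_p^{-j}E$ first leaves $B$ at time $j+1$. Hence
$$\mu(E)\le x/\kappa',\qquad\text{where }\kappa'=\sum_{j=1}^{m+1}f\big((1-\varepsilon)p^{-j}\big).$$
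Also $\mu(B)\le x/f(\varepsilon)$.

Take a partition $\mathcal P$ into arcs of length at most $1/(2p)$, one of which is $B^c$. It is a generator. Points outside $E\cup\sigma_p^{-1}B$ lie in $B^c$, so as $x\to0$,
$$h(\mu)\le H(\mathcal P\mid\sigma_p^{-1}\mathcal P)\le H(\{E,E^c\})+2\mu(B)\log|\mathcal P|\le(1+o(1))\frac{x|\log x|}{\kappa'}.$$
Finally let $m\to\infty$. □

Put $\Theta(x)=J(1-\min(x,1))$ for $x\ge0$. This function is concave and nondecreasing with $\Theta(0)=0$, so it is subadditive. By the lemma, $\Theta(x)\asymp x\log(e/x)$ on $[0,1]$. Thus for $x\in[0,1]$,
$$\Theta(tx)\le t\,\Theta(x)\quad(t\ge1),\qquad\Theta(tx)\le C\sqrt t\,\Theta(x)\quad(0\le t\le1).\tag{3}$$
By convexity of $I$ we also have
$$|I(r)-I(s)|\le\Theta(|r-s|)\le C|r-s|^{1/2}.\tag{4}$$

*Proof of Proposition 1.2.* The linear bounds follow from concavity and (1). The function $u=1-\rho$ is convex, and $u(h)\sim\kappa_ph/|\log h|$ by Lemma 2.1. Clearly $1-R\le2u$.

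Fix $0<\varepsilon<1$, and note that $1-\rho^2\ge(2-\varepsilon)\min(u,\varepsilon)$. Since $u(0)=u'(0)=0$, a supporting line $L$ of $u$ at a sufficiently small $h$ satisfies $L\le\min(u,\varepsilon)$ on $[0,\log p]$. So $R\le1-(2-\varepsilon)L$, which gives $1-R(h)\ge(2-\varepsilon)u(h)$. □

When a single entropy $h$ is under discussion, we abbreviate
$$D=\log p-h,\qquad g=\min(h,D),\qquad R=R(h),\qquad\beta=1-R.$$

**LEMMA 2.2.** *Uniformly in $h$:*

(a) *$R\asymp D$ and $\beta\asymp h/\log(e\log p/h)$. In particular $R\beta\le Cg$.*

(b) *$R\log p-D\ge cg$.*

(c) *$R(h-\varepsilon g)\le R(h)(1+C\varepsilon\beta)$ for $0\le\varepsilon\le1$.*

*Proof.* Part (a) follows from Proposition 1.2 and $R\le\rho$. The left side of (b) is concave in $h$ and vanishes at both endpoints. By (a) it is positive for small $h$, and (b) follows.

For (c), suppose first that $h\ge\frac12\log p$. Then $\beta\ge c$, and concavity gives $R(h-\varepsilon D)\le(1+\varepsilon)R(h)$. Otherwise $R\ge\frac12$, and
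$$R(h-\varepsilon h)-R(h)\le\varepsilon\big(R(h)-R(2h)\big)\le\varepsilon\big(1-R(2h)\big)\le C\varepsilon\beta.\qquad\square$$

## 3. Entropy and lacunary Fourier coefficients

Write $\operatorname{KL}(\nu\|\nu')$ for relative entropy.

**THEOREM 3.1.** *Every probability measure $\nu$ on $\mathbb T$ satisfies*
$$\sum_{j\ge0}I\big(|\hat\nu(p^j)|\big)\le\operatorname{KL}(\nu\|\lambda).$$

*Proof.* Let $c_j(x)=\cos2\pi p^jx$. For a finitely supported nonnegative sequence $s$, put $Z(s)=\int\exp(\sum s_jc_j)\,d\lambda$. Let $\langle\cdot\rangle_s$ be the mean for the density $\exp(\sum s_jc_j)/Z(s)$.

Ginibre's inequality says that $\partial\langle c_j\rangle_s/\partial s_i=\operatorname{Cov}_s(c_i,c_j)\ge0$. We recall the reason. Write the covariance as a double integral and substitute $(x,y)=(u+v,u-v)$. This gives
$$Z(s)^2\operatorname{Cov}_s(c_i,c_j)=2\iint F(u)F(v)\exp\Big(2\sum_ls_lc_l(u)c_l(v)\Big)du\,dv,$$
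where $F(u)=\sin(2\pi p^iu)\sin(2\pi p^ju)$. Expanding the exponential yields a sum of squares.

Let $m_{a,b}(t)=\langle c_a\rangle_s$ for $s=t\mathbf 1_{[0,a+b]}$. By Ginibre's inequality and the invariance of $\lambda$, this increases in both $a$ and $b$, to a limit $m(t)$. Dominated convergence gives
$$P(t):=\lim_{N\to\infty}\frac1N\log Z(t\mathbf 1_{[0,N)})=\lim_{N\to\infty}\int_0^t\frac1N\sum_{a<N}m_{a,N-1-a}(\tau)\,d\tau=\int_0^tm(\tau)\,d\tau.$$
For general $s$, differentiate along the path $s(\tau)=(\min(s_j,\tau))_j$. Since $\langle c_j\rangle_{s(\tau)}\le m(\tau)$,
$$\log Z(s)=\sum_j\int_0^{s_j}\langle c_j\rangle_{s(\tau)}\,d\tau\le\sum_jP(s_j).$$

Choose $|z_j|=1$ with $z_j\hat\nu(p^j)=|\hat\nu(p^j)|$. The integral $\int\exp\big(\sum s_j\operatorname{Re}(z_je(p^jx))\big)d\lambda$ is a power series in the $z_j,\bar z_j$ with nonnegative coefficients, so it is at most $Z(s)$. The inequality $\int f\,d\nu\le\operatorname{KL}(\nu\|\lambda)+\log\int e^f\,d\lambda$ now yields
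$$\sum_j\big(s_j|\hat\nu(p^j)|-P(s_j)\big)\le\operatorname{KL}(\nu\|\lambda).$$
By the variational principle for pressure [12],
$$P(t)=\max_\mu\Big(t\int c_0\,d\mu-D(\mu)\Big)=\max_{0\le r\le1}\big(tr-I(r)\big).$$
Hence $I(r)=\sup_{t\ge0}(tr-P(t))$. Optimizing over $s$ finishes the proof. □

**COROLLARY 3.2.** *A bounded integer-valued random variable $W$ satisfies*
$$H(W)\le\sum_{j\ge1}J\big(|\mathbf Ee(p^{-j}W)|\big).$$

*Proof.* We may assume $0\le W\le L$. Take $k$ with $p^k>L$, and independent copies $W_1,\dots,W_n$ of $W$. The law $\nu$ of $\sum_iW_ip^{-ik}+p^{-nk}U$ has $\operatorname{KL}(\nu\|\lambda)=n(k\log p-H(W))$. For $1\le i<n$ and $1\le j\le k$,
$$|\hat\nu(p^{ik-j})-\mathbf Ee(p^{-j}W)|\le2\pi(L+1)p^{-k}.$$
Apply Theorem 3.1 and (4), divide by $n$, and let $n\to\infty$. This gives
$$H(W)\le\sum_{j=1}^kJ\big(|\mathbf Ee(p^{-j}W)|\big)+Ck\sqrt{L+1}\,p^{-k/2}.$$
Now let $k\to\infty$. □

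**COROLLARY 3.3.** *For $r,s\in[0,1]$ and $0<\theta\le1$,*
$$I(s)\ge(1-\theta)I(r)-C\theta^{-3}(r-s)^2.$$

*Proof.* Theorem 3.1 for the density $1+2r\cos2\pi x$ gives $I(r)\le2r^2$ when $r\le\frac12$. So $I(r)\asymp r^2$ on $[0,1]$.

We may assume $d=r-s>0$. If $r\le\frac12$, convexity gives
$$I(r)-I(s)\le dI(2r)/r\le Crd\le\theta r^2/2+C\theta^{-1}d^2.$$
If $r>\frac12$, then (4) gives $I(r)-I(s)\le C\sqrt d\le\theta/8+C\theta^{-3}d^2$. In both cases we conclude by (1). □

## 4. Local Fourier coefficients

Let $\Sigma=\{(x_j)_{j\ge0}:x_j\in\mathbb T,\ px_{j+1}=x_j\}$ be the solenoid. The real line acts on it by $x+t=(x_j+p^{-j}t)_j$. Multiplication by $p$ is an automorphism of $\Sigma$, and $p(x+t)=px+pt$.

A $p$-invariant measure $\mu$ has a unique lift to $\Sigma$ with all marginals equal to $\mu$. The lift is invariant under multiplication by $p$, and lifting commutes with convolution. Let $X$ be distributed according to the lift, and put $h=h(\mu)$.

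A *noise* is a real random variable $N$ independent of $X$. Its *local Fourier coefficient* at $\xi\in\mathbb R$ is the random variable
$$M(N,\xi)=\mathbf E[e(\xi N)\mid X+N].$$
Invariance shows that
$$M(pN,\xi/p)\ \text{ and }\ M(N,\xi)\ \text{ have the same law.}\tag{5}$$
If $N'$ is independent of $(X,N)$, then $M(N+N',\xi)$ is a conditional expectation of $e(\xi N')M(N,\xi)$. So for convex nondecreasing $\varphi$,
$$\mathbf E\varphi(|M(N+N',\xi)|)\le\mathbf E\varphi(|M(N,\xi)|).\tag{6}$$
We shall also use that $8t^2\le1-\cos2\pi t\le2\pi^2t^2$ for $|t|\le\frac12$. Applied to the difference of two independent copies of $Z$, this gives
$$16\operatorname{Var}Z\le1-|\mathbf Ee(Z)|^2\le4\pi^2\operatorname{Var}Z\qquad\text{if }0\le Z\le\tfrac12.\tag{7}$$

**LEMMA 4.1.** *Let $K$ be uniform on $\{0,\dots,p^k-1\}$ and independent of $X$. For any $\ell>0$, the mutual information of $K$ and $Y=X+\ell(K+U)$ is $kD$. Equivalently, $H(K\mid Y)=kh$.*

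*Proof.* Let $\Phi_j$ be the differential entropy of $X_0+\ell p^{-j}U\in\mathbb T$. The mutual information of $K$ and the coordinate $Y_j$ is $\Phi_{j-k}-\Phi_j$. As $j\to\infty$ it increases to the mutual information of $K$ and $Y$.

The point $X_0+\ell p^{-j}U$ determines the first $j$ digits of $X_0$ up to $O_\ell(1)$ choices. Given these digits, for large $j$, its density is at most $p^j/\ell$ and is supported on an arc of length $(1+\ell)p^{-j}$. Hence $\Phi_j=jh-j\log p+o(j)$. The Cesàro means of $\Phi_{j-k}-\Phi_j$ therefore tend to $kD$. □

**LEMMA 4.2.** *Let $N=\ell U+\ell'U'$ with $\ell,\ell'\ge0$, and let $f$ be $L$-Lipschitz on $[0,\ell+\ell']$. Then*
$$\big\|\mathbf E[f(N)\mid X+N]-\mathbf Ef(N)\big\|_2\le CL(\ell+\ell')\sqrt D.$$

*Proof.* First let $\ell'=0$, and put $f_k=\mathbf E[f(N)\mid\lfloor p^kU\rfloor]$. The difference $f_k-f_{k-1}$ has mean zero and modulus at most $L\ell p^{1-k}$. By Lemma 4.1 and Pinsker's inequality, its conditional expectation given $X+N$ has $L^2$ norm at most $L\ell p^{1-k}\sqrt{2kD}$. Sum over $k\ge1$.

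In general, put $\bar f(t)=\mathbf Ef(\ell U+t)$. Apply the first case to $f(N)-\bar f(\ell'U')$, conditioning on $(X+\ell U,U')$. Apply it also to $\bar f(\ell'U')-\mathbf Ef(N)$, conditioning on $(X+\ell'U',U)$. Each of these pairs determines $X+N$, so the bounds persist on conditioning on $X+N$. □

The error term in the next estimate vanishes at both ends of the entropy range. This is what makes Theorem 1.1 uniform in the entropies.

**PROPOSITION 4.3.** *There is $k_0=k_0(p)$ such that for all $k\ge k_0$ and $\xi>0$, the variable $M=M(p^kU/\xi,\xi)$ satisfies*
$$\mathbf EJ(|M|)\ge h-Cg/k,\qquad\mathbf E|M|^2\le R(h)(1+C\beta/k).$$

*Proof.* The second inequality follows from the first by (2) and Lemma 2.2(c).

Write $V=p^kU=K+T$, with $K$ an integer and $0\le T<1$. Put $Y=X+V/\xi$ and $M_j=\mathbf E[e(p^{-j}V)\mid Y]$, so that $M=M_0$. By (5), $M_j$ has the law of $M(p^{k-j}U/\xi,\xi)$. For $j\ge0$, $p^kU$ is distributed as the sum of $p^{k-j}U$ and an independent variable. So (6) gives
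$$\mathbf EI(|M_j|)\ge\mathbf EI(|M|)\qquad(j\ge0).\tag{8}$$

*Step 1: the error is at most $CD/k$.* The conditional law of $p^{-k}(K+U')$ given $Y$ has mean relative entropy $kD$ from $\lambda$. For $1\le j\le k$, its Fourier coefficient at $p^{k-j}$ is
$$M_j'=\mathbf E[e(p^{-j}K)\mid Y]\cdot\mathbf Ee(p^{-j}T).$$
Conditioning first on $(K,X+T/\xi)$ and using Lemma 4.2, we get
$$\|M_j-M_j'\|_2\le\big\|\mathbf E[e(p^{-j}T)\mid X+T/\xi]-\mathbf Ee(p^{-j}T)\big\|_2\le Cp^{-j}\sqrt D.$$
Now apply Theorem 3.1, Corollary 3.3 with $\theta=p^{-j/2}$, and (8):
$$kD\ge\sum_{j=1}^k\mathbf EI(|M'_j|)\ge\sum_{j=1}^k\Big((1-p^{-j/2})\mathbf EI(|M|)-Cp^{-j/2}D\Big).$$
For large $k$ this gives $\mathbf EI(|M|)\le D+CD/k$.

*Step 2: the error is at most $Ch/k$.* Write $M=|M|e(\theta)$ with $\theta=\theta(Y)\in[0,1)$. Write $V-\theta=W+T'$ with $W\in\mathbb Z$ and $-\frac12\le T'<\frac12$. We claim that
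$$H(W\mid Y)\ge(k-p)h.\tag{9}$$

Let $q_n=\mathbb P(K=n\mid Y)$, and let $\mathcal H(a,b)=(a+b)\log(a+b)-a\log a-b\log b$, which is nondecreasing in each variable. Given $Y$ and $W$, the variable $K$ lies in $\{n-1,n\}$, where $n=W+\lfloor\theta+\frac12\rfloor$. Consequently
$$H(K\mid W,Y)\le\sum_{n=1}^{p^k-1}\mathbf E\,\mathcal H(q_{n-1},q_n).$$
Condition on $K\in\{n-1,n\}$ and translate. This shows that each summand equals $2p^{-k}h_*$, where $h_*=H(B\mid X+(B+T)/\xi)$ and $B$ is an independent fair bit.

The same identity for $k=1$, together with Lemma 4.1, gives $2h_*/p\le h$. So $H(K\mid W,Y)\le2h_*\le ph$. Since $H(K\mid Y)=kh$, we obtain (9).

Put $x_j=1-|M_j|$ and $y_j=1-|\mathbf E[e(p^{-j}W)\mid Y]|$. The choice of $\theta$ gives
$$8\,\mathbf E[T'^2\mid Y]\le\mathbf E[1-\cos2\pi T'\mid Y]=x_0.$$
For any real random variable $Z$, the number $\sqrt{2-2|\mathbf Ee(Z)|}$ is the $L^2$ distance from $e(Z)$ to the constants of modulus one. The triangle inequality, applied conditionally on $Y$, gives $\sqrt{y_j}\le\sqrt{x_j}+2p^{-j}\sqrt{x_0}$. Hence $y_j\le(1+p^{-j})x_j+8p^{-j}x_0$. By subadditivity and (3),
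$$\Theta(y_j)\le(1+p^{-j})\Theta(x_j)+Cp^{-j/2}\Theta(x_0).$$

By (8), $\mathbf E\Theta(x_j)\le\mathbf E\Theta(x_0)$ for all $j\ge0$. For $j>k$, (7) gives $x_j\asymp p^{-2j}\operatorname{Var}(V\mid Y)$, so $\Theta(x_j)\le Cp^{k-j}\Theta(x_{k+1})$ by (3). Apply Corollary 3.2 conditionally on $Y$. With (9) this yields
$$(k-p)h\le\sum_{j\ge1}\mathbf E\Theta(y_j)\le(k+C)\,\mathbf E\Theta(x_0)=(k+C)\,\mathbf EJ(|M|).\qquad\square$$

## 5. Resonant frequencies

Define
$$A_\mu(\xi,\ell)=\inf_N\mathbf E|M(N,\xi)|^2,\qquad v(\mu)=\sup_{\ell>0}\ \sup_N\ \ell^{-2}\,\mathbf E\operatorname{Var}(N\mid X+N),$$
where in both formulas $N$ ranges over noises with values in $[0,\ell]$. The function $A_\mu$ is even in $\xi$ and nonincreasing in $\ell$. Put
$$b(\mu)=\max\{1-R(h(\mu)),\,v(\mu)\}\in[0,1].$$

Fix a compact set $\mathcal K\subset\mathbb R\setminus\{0\}$. Constants in this section may depend on $\mathcal K$, which will later be chosen in terms of $p$ alone.

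**PROPOSITION 5.1.** *There are constants $0<\delta<1$ and $\ell_0>1$ with the following property. For every $p$-invariant $\mu$ and $\ell\ge\ell_0$, there is a union $\mathcal E(\mu,\ell)$ of at most $C$ intervals of length $1/\ell$ such that*
$$A_\mu(\xi,\ell)\le\begin{cases}R(h(\mu))\,e^{Cb(\mu)/\log\ell}&\text{for all }\xi\in\mathcal K,\\ R(h(\mu))\,e^{-\delta b(\mu)}&\text{for }\xi\in\mathcal K\setminus\mathcal E(\mu,\ell).\end{cases}$$

*Proof.* We may consider only $\xi>0$. The first bound is Proposition 4.3 with $k=\lfloor\log_p(\ell\xi)\rfloor$. For the second we may then assume $R>0$. Write $v=v(\mu)$ and $b=b(\mu)$.

Suppose first that $v\ge p^2\beta$, so that $b=v$. Consider a noise with values in $[0,\ell']$. Multiplying it and $\ell'$ by a power of $p$ does not change the ratio defining $v$. We may therefore assume $1/(2p)\le\xi\ell'\le1/2$, and then $\ell'\le\ell$ if $\ell_0$ is large. By (7),
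$$A_\mu(\xi,\ell)\le1-4v/p^2\le R-3b/p^2\le Re^{-3b/p^2}.$$
No exceptional set is needed in this case.

Now suppose that $v<p^2\beta$, so that $0<\beta\le b\le p^2\beta$. Call $\xi>0$ *resonant* if $A_\mu(\xi,\ell)>R\cdot(1-\delta b)$. We will choose constants $m\ge k_0$, $\delta$ and $\varepsilon<1$ so that no two resonant frequencies satisfy
$$3p^m/\ell\le\eta:=\xi'-\xi\le\varepsilon\xi.\tag{10}$$
This suffices. Indeed, cover the positive part of $\mathcal K$ by boundedly many intervals of length $\varepsilon\operatorname{dist}(0,\mathcal K)$. In each of them the resonant points of $\mathcal K$ then form a set of diameter at most $3p^m/\ell$.

Assume that resonant $\xi,\xi'$ satisfy (10). For the rest of the proof, $c$ and $C$ do not depend on $m,\delta,\varepsilon$. Set
$$N_1=p^m(U_1/\xi+U_2/\xi'),\qquad N_2=p^mU_3/\eta,\qquad N=N_1+N_2\in[0,\ell].$$
Let $G,G',G''$ be the local Fourier coefficients of $N$ at $\xi,\xi',\eta$ respectively. We estimate
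$$\mathcal V=\mathbf E\big[|G|^2(1-|G''|^2)\big]$$
from both sides.

*Lower bound.* Put $a=\mathbf E|G|^2$. Resonance, (6) and Proposition 4.3 give
$$R-C\delta R\beta\le a\le R+CR\beta/m,\qquad\mathbf EI(|G''|)\le D+Cg/m.$$
For large $m$ and small $\delta$ we have $R/2\le a\le2R$, and Lemma 2.2(a),(b) gives
$$\mathbf E\big[|G|^2J(|G''|)\big]\ge a\log p-\mathbf EI(|G''|)\ge cg.$$
Moreover $g/a\ge g/(4D)\ge ch$. Apply (2) to $G''$ under the probability with density $|G|^2/a$. With Lemma 2.2(a), this gives
$$\mathcal V\ge a\big(1-R(ch)\big)\ge cR\beta.\tag{11}$$

*Upper bound.* Let $f=M(N_1,\xi)$ and $f'=M(N_1,\xi')$, and put $F=e(\xi N_2)f$ and $F'=e(\xi'N_2)f'$. Then $G,G'$ are the conditional expectations of $F,F'$ given $X+N$. By (6) and Proposition 4.3, both $\|F\|_2^2$ and $\|F'\|_2^2$ are at most $R+CR\beta/m$. Resonance and orthogonality give
$$\|F-G\|_2^2+\|F'-G'\|_2^2\le C(\delta+1/m)R\beta.$$

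Next, $\|F'-e(\eta N)F\|_2=\|f'-e(\eta N_1)f\|_2$. We bound this in two ways, using $0\le N_1\le2p^m/\xi$.

First compare both $f'$ and $e(\eta N_1)f$ with $e(\eta\bar N)f$, where $\bar N=\mathbf E[N_1\mid X+N_1]$. This gives the bound
$$4\pi\eta\|N_1-\bar N\|_2\le C\varepsilon p^m\sqrt v\le C\varepsilon p^m\sqrt\beta.$$

Second, the function $e(\xi t)(e(\eta t)-1)$ has mean zero under the law of $N_1$, and is $Cp^m\eta$-Lipschitz on its range. Lemma 4.2 gives $\|f'-f\|_2\le C\varepsilon p^{2m}\sqrt D$. Also $\|f-e(\eta N_1)f\|_2\le C\varepsilon p^m\sqrt R$. Since $D\asymp R$, the second bound is $C\varepsilon p^{2m}\sqrt R$.

The conditional variance of $G'-e(\eta N)G$ given $X+N$ is $|G|^2(1-|G''|^2)$. As $\min(R,\beta)\le2R\beta$, we conclude that
$$\mathcal V\le\|G'-e(\eta N)G\|_2^2\le C\big(\delta+1/m+\varepsilon^2p^{4m}\big)R\beta.$$
Choose $m$ large, and then $\delta$ and $\varepsilon$ small. This contradicts (11). □

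We now pass to convolutions. Part (b) of the next lemma lets many measures of small entropy share one window.

**LEMMA 5.2.** (a) *$A_{\mu*\nu}(\xi,\ell+\ell')\le A_\mu(\xi,\ell)A_\nu(\xi,\ell')$.*

(b) *If $\sum_iv(\mu_i)\le1$ and $t>0$, then $A_{\mu_1*\cdots*\mu_n}(\xi,t\ell)\le\prod_iA_{\mu_i}(\xi,\ell)+4/t$.*

*Proof.* Take independent pairs $(X_i,N_i)$, each consisting of a lift and a noise, and put $Y_i=X_i+N_i$. For (a), use the noise $N_1+N_2$ and condition on $(Y_1,Y_2)$.

For (b), let each $N_i$ take values in $[0,\ell]$. Put $\mathbf Y=(Y_i)_i$ and $\Delta=\sum_i(N_i-\mathbf E[N_i\mid Y_i])$. By independence, $\mathbf E\Delta^2\le\ell^2$. Let $N=t\ell U$ and $N'=N-\Delta$. Then
$$\sum_iX_i+N=\sum_i\big(Y_i-\mathbf E[N_i\mid Y_i]\big)+N'$$
is a function of $(\mathbf Y,N')$. So the left side of (b) is at most
$$\big\|\mathbf E[e(\xi\Delta)\mid\mathbf Y,N']\big\|_2^2=\sup_f\mathbf E\big[2\operatorname{Re}(\bar fe(\xi\Delta))-|f|^2\big],$$
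where $f=f(\mathbf Y,N')$ ranges over functions with $|f|\le1$.

The integrand lies in $[-3,1]$. Given $(\mathbf Y,\Delta)$, the total variation distance between the laws of $N'$ and $N$ is at most $|\Delta|/(t\ell)$. Replacing $N'$ by $N$ therefore changes the supremum by at most $4/t$. After this replacement the supremum equals $\prod_i\|\mathbf E[e(\xi N_i)\mid Y_i]\|_2^2$. Take the infimum over the $N_i$. □

**COROLLARY 5.3.** *Let $\mu=\mu_1*\cdots*\mu_n$, and put*
$$b_i=b(\mu_i),\qquad S=\sum_ib_i,\qquad\Pi=\prod_iR(h(\mu_i)),\qquad Q=8(S+1)^2.$$
*For $\xi\in\mathcal K$ and $\ell\ge\ell_0$,*
$$A_\mu(\xi,Q\ell)\le C\,\Pi\,\exp\Big(\frac{CS}{\log\ell}-\delta\sum_{i:\ \xi\notin\mathcal E(\mu_i,\ell)}b_i\Big).$$

*Proof.* Let $B_i$ be the bound for $A_{\mu_i}(\xi,\ell)$ in Proposition 5.1, using the second line when it applies. Then $B_i\ge(1-b_i)e^{-b_i}$.

At most $4S$ indices have $b_i\ge\frac14$. Split the others into at most $4S+1$ groups, each with $\sum b_i\le\frac12$. Within a group, $\prod B_i\ge\frac14$. Lemma 5.2(b) with $t=S+1$ bounds the function $A$ for the convolution of the group, at length $(S+1)\ell$, by $(1+16/(S+1))\prod B_i$.

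Combine the groups and the remaining indices by Lemma 5.2(a). The total length is at most $Q\ell$, and the extra factors have product at most $e^{64}$. □

## 6. Entropy and weighted norms

Fix a $p$-invariant $\mu$. For a finite complex measure $\psi$ on $\mathbb R$, let $\mu*\psi$ be the measure on $\Sigma$ given by $f\mapsto\int\mathbf Ef(X+t)\,d\psi(t)$. We identify integrable functions with measures. For a finite positive measure $\omega$ on $\mathbb R$, define
$$\|\psi\|_\omega=\sup\Big\{\Big|\int f\,d(\mu*\psi)\Big|:\ f\text{ bounded Borel},\ \int|f|^2\,d(\mu*\omega)\le1\Big\}.$$
When finite, this is the $L^2(\mu*\omega)$ norm of $d(\mu*\psi)/d(\mu*\omega)$. It obeys the triangle inequality, also for series converging in $L^1$. The definition, invariance and the Cauchy–Schwarz inequality give the following properties.

(N1) If $\omega'\le t\omega$, then $\|\psi\|_\omega\le\sqrt t\,\|\psi\|_{\omega'}$.

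(N2) The norm is unchanged when both $\psi$ and $\omega$ are pushed forward by a map $t\mapsto p^jt+t_0$, where $j\in\mathbb Z$.

(N3) $\|\tau*\psi\|_{|\tau|*\omega}\le\|\tau\|_1^{1/2}\|\psi\|_\omega$.

(N4) If $\omega$ is the law of a noise $N$, then $\|f\omega\|_\omega=\|\mathbf E[f(N)\mid X+N]\|_2$.

Let $u=\mathbf 1_{[0,1)}$ and $w(t)=1/(\pi(1+t^2))$. For a function $\psi$, write $\psi_r(t)=r^{-1}\psi(t/r)$. For an interval $B=[a,a+r)$, write $\psi_B(t)=\psi_r(t-a)$.

**LEMMA 6.1.** *Let $\psi$ be a function of variation at most $1$, with $|\psi|\le w$ and $\int\psi=0$. Then $\|\psi\|_w\le C\|\psi\|_1^{1/4}\sqrt D$.*

*Proof.* Put $\alpha=u_{1/p}-u$. By (N4), Lemma 4.1 and Pinsker's inequality, $\|\alpha\|_u\le C\sqrt D$.

The function $\Gamma=3u^{*2}-2u^{*3}$ has integral $1$, and $\Gamma_{1/p}-\Gamma=\gamma*\alpha$, where
$$\gamma=3(u_{1/p}+u)-2(u_{1/p}*u_{1/p}+u_{1/p}*u+u*u).$$
This $\gamma$ has bounded variation, integral zero, and support in $[0,2]$. In $L^1$, $\psi*\Gamma_r$ tends to $\psi$ as $r\to0$ and to $0$ as $r\to\infty$. Thus
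$$\psi=\sum_{r\in p^{\mathbb Z}}\tau^r*\alpha_r,\qquad\tau^r=\psi*\gamma_r.$$
Always $\|\tau^r\|_1\le C\|\psi\|_1$.

For $r\le1$, the bound on the variation of $\psi$ gives $\|\tau^r\|_1\le Cr$. Also $|\tau^r|*u_r\le Cw$.

For $r\ge1$, the cancellation of $\psi$ gives
$$\|\tau^r\|_1\le C\int w(t)\min(1,|t|/r)\,dt\le Cr^{-1}\log2r.$$
So $|\tau^r|*u_r\le Cr^{-2}\log2r$ everywhere, while $|\tau^r|*u_r\le Cw$ on $\{|t|\ge6r\}$. Together these give $|\tau^r|*u_r\le C(\log2r)w$.

By (N1)–(N3), in both cases
$$\|\tau^r*\alpha_r\|_w\le C\|\psi\|_1^{1/4}\min(r,r^{-1})^{1/4}\log(2+r)\sqrt D.$$
These bounds are summable over $r\in p^{\mathbb Z}$. □

**PROPOSITION 6.2.** *There are functions $\phi^0,\dots,\phi^{p-1}$, depending only on $p$, with Fourier transforms in $C_c^\infty(\mathbb R\setminus\{0\})$ and the following property. For every $p$-invariant $\mu$ and $k\ge1$, there is $\Lambda=p^j$ with $k\le j<2k$ such that*
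$$D(\mu)\le C\max_a\|\phi^a\|_{w_\Lambda}^2.$$

*Proof.* Let $Y$ have law $\mu*w$, and let $B_j$ be the $p$-adic interval of length $p^{-j}$ containing $U$. Put
$$Z_j=\frac{d(\mu*u_{B_j})}{d(\mu*w)}(Y),\qquad W_j=\frac{d(\mu*w_{B_j})}{d(\mu*w)}(Y).$$
Then $(Z_j)$ is a martingale for $\mathcal F_j=\sigma(Y,B_j)$, with $Z_0$ bounded and $Z_{j+1}\le pZ_j$. Let $\Psi(z)=z\log z-z+1$, and set
$$d_j=\mathbf E[\Psi(Z_{j+1})-\Psi(Z_j)\mid\mathcal F_j]=\mathbf E\Big[Z_{j+1}\log\frac{Z_{j+1}}{Z_j}\,\Big|\,\mathcal F_j\Big].$$
The expectation of $d_j$ is the mean of $\operatorname{KL}(\mu*u_{B_{j+1}}\|\mu*u_{B_j})$, which is $D$ by Lemma 4.1. Also
$$0\le d_j\le Z_j\log p,\qquad Z_jd_j\le\mathbf E[(Z_{j+1}-Z_j)^2\mid\mathcal F_j].\tag{12}$$
Lemma 6.1 gives $\mathbf E\Psi(Z_0)\le\mathbf E(Z_0-1)^2=\|u-w\|_w^2\le CD$. Hence $\mathbf E\Psi(Z_{2k})\le CkD$.

We show that small values of $Z_j$ contribute little to $\mathbf Ed_j$. For $0<\varepsilon\le1/(2p)$, the function $\Psi^\varepsilon(z)=p\varepsilon\,\Psi(\min\{z/(p\varepsilon),1\})$ is convex and satisfies $0\le\Psi^\varepsilon\le C\varepsilon\Psi$. On $[0,p\varepsilon]$ it differs from $\Psi$ by an affine function. So the submartingale $\Psi^\varepsilon(Z_j)$ has conditional increment $d_j$ on $\{Z_j<\varepsilon\}$, and
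$$\sum_{j<2k}\mathbf E[d_j;Z_j<\varepsilon]\le\mathbf E\Psi^\varepsilon(Z_{2k})\le C\varepsilon kD.$$
Choose $j\in[k,2k)$ with $\mathbf E[d_j;Z_j<\varepsilon]\le C\varepsilon D$. By (12) and (N2) we also have
$$\mathbf E[d_j;Z_j<\varepsilon W_j]\le C\varepsilon\,\mathbf E\frac{(Z_j-W_j)^2}{W_j}=C\varepsilon\|u-w\|_w^2\le C\varepsilon D.$$

Fix $\varepsilon=\varepsilon(p)$ so that these two contributions total at most $D/2$. On the remaining event, $Z_j\ge\varepsilon(1+W_j)/2$. So (12) yields
$$D\le C\,\mathbf E\frac{(Z_{j+1}-Z_j)^2}{1+W_j}=C\,\mathbf E\|u_{B_{j+1}}-u_{B_j}\|^2_{w+w_{B_j}}.$$
Map $B_j$ affinely onto $[0,1)$. The weight $w$ becomes a translate of $w_\Lambda$ by at most $\Lambda=p^j$, which is comparable to $w_\Lambda$. By (N1) and (N2),
$$D\le C\max_a\|\alpha^a\|^2_{w+w_\Lambda},\qquad\alpha^a=u_{[a/p,(a+1)/p)}-u.\tag{13}$$

Fix $\zeta$ with $\hat\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $r\ge1$ put $\phi^a=\alpha^a*(\zeta_{1/r}-\zeta_r)$. The difference $\alpha^a-\phi^a$ has integral zero, variation at most $C$, and modulus at most $Cw$, uniformly in $r$. For the last assertion, note that $\int\alpha^a=0$ gives $|\alpha^a*\zeta_r(t)|\le C(r+|t|)^{-2}$. Moreover $\|\alpha^a-\phi^a\|_1\to0$ as $r\to\infty$.

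By Lemma 6.1,
$$\|\alpha^a\|_{w+w_\Lambda}\le\|\phi^a\|_{w_\Lambda}+C\|\alpha^a-\phi^a\|_1^{1/4}\sqrt D.$$
For large $r=r(p)$, the last term can be absorbed into the left side of (13). □

**LEMMA 6.3.** *Let $\hat\psi$ be smooth and supported in $[\xi-1/\Lambda,\xi+1/\Lambda]$, with $|\hat\psi^{(i)}|\le\Lambda^i$ for $i=0,1,2$. Then $\|\psi\|_{w_\Lambda}^2\le CA_\mu(\xi,\Lambda/20)$.*

*Proof.* Let $\omega$ be the law of a noise $N\in[0,\Lambda/20]$, and let $d\omega'(t)=e(-\xi t)\,d\omega(t)$. On the given interval $|\hat\omega'-1|\le\frac12$, and the $i$th derivative of the Fourier transform of $\omega'$ is bounded by $\Lambda^i$.

Define $\tau$ by $\hat\tau=\hat\psi/\widehat{\omega'}$, so that $\psi=\tau*\omega'$. Fourier inversion and two integrations by parts give $|\tau|\le Cw_\Lambda$. Hence $|\tau|*\omega\le Cw_\Lambda$ as well. By (N1), (N3) and (N4),
$$\|\psi\|_{w_\Lambda}\le C\|\omega'\|_\omega=C\|M(N,\xi)\|_2.$$
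Take the infimum over $N$. □

## 7. The Rate Theorem

*Proof of Theorem 1.1(i).* Let $\mathcal K\subset\mathbb R\setminus\{0\}$ be a compact neighborhood of the supports of the $\hat\phi^a$ from Proposition 6.2. It depends only on $p$. Use the notation of Corollary 5.3.

Apply Proposition 6.2 to $\mu=\mu_1*\cdots*\mu_n$ with $k=\lceil\delta S/(16\log p)\rceil+k_1$, where $k_1$ is a large constant. The resulting $\Lambda$ satisfies
$$p^{k_1}e^{\delta S/16}\le\Lambda\le Ce^{\delta S/8}.\tag{14}$$
It suffices to prove $\|\phi\|_{w_\Lambda}\le C\sqrt\Pi$ for each $\phi=\phi^a$.

Since $Q$ is polynomial in $S$, we can choose $k_1=k_1(p)$ so that $\ell=\Lambda/(20Q)$ satisfies $\ell\ge\ell_0$ and $\log\ell\ge c(S+1)$. We can also ensure that $\mathcal K$ contains the $1/\Lambda$-neighborhood of $\operatorname{supp}\hat\phi$.

Put $\Lambda'=20Q\Lambda$ and $\mathcal E_i=\mathcal E(\mu_i,\Lambda)$. Corollary 5.3, at the lengths $\ell$ and $\Lambda$ respectively, gives for $\xi\in\mathcal K$
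$$A_\mu(\xi,\Lambda/20)\le C\,\Pi,\tag{15}$$
$$A_\mu(\xi,\Lambda'/20)\le C\,\Pi\exp\Big(-\delta\sum_{i:\ \xi\notin\mathcal E_i}b_i\Big).\tag{16}$$

Take a smooth $\chi$ supported in $[-1,1]$ with $\sum_{m\in\mathbb Z}\chi(\cdot-m)=1$. Decompose $\phi=\sum_m\phi^{(m)}$ by multiplying $\hat\phi(\xi)$ by $\chi(\Lambda\xi-m)$. Call $m$ *bad* if
$$\sum\big\{b_i:\operatorname{dist}(m/\Lambda,\mathcal E_i)\le2/\Lambda\big\}>S/2.$$
Each $i$ occurs in this sum for at most $C$ values of $m$. So the number of bad $m$ is bounded by a constant. By Lemma 6.3 and (15), the bad pieces contribute at most $C\sqrt\Pi$ to $\|\phi\|_{w_\Lambda}$.

Split each remaining $\phi^{(m)}$ into pieces $\phi^{(m,m')}$ by multiplying its Fourier transform by $\chi(\Lambda'\xi-m')$. There are at most $C\Lambda'$ nonzero pieces in all. The center $m'/\Lambda'$ of such a piece lies in $\mathcal K$, within $2/\Lambda$ of $m/\Lambda$. At this center the sum in (16) is therefore at least $S/2$.

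Since $w_{\Lambda'}\le20Qw_\Lambda$, property (N1) and Lemma 6.3 give
$$\|\phi^{(m,m')}\|_{w_\Lambda}\le C\sqrt Q\,\|\phi^{(m,m')}\|_{w_{\Lambda'}}\le C\sqrt{Q\,\Pi}\;e^{-\delta S/4}.$$
By (14), these pieces contribute at most
$$C\Lambda Q^{3/2}e^{-\delta S/4}\sqrt\Pi\le C(S+1)^3e^{-\delta S/8}\sqrt\Pi\le C\sqrt\Pi.\qquad\square$$

## 8. Dimension of sum sets

*Proof of Corollary 1.4.* Furstenberg [2] proved that $\dim_HF=h_{\rm top}(F,\sigma_p)/\log p$ for every nonempty closed $F$ with $\sigma_pF\subset F$. By the variational principle, each $F_i$ carries an invariant measure $\mu_i$ of entropy $\log p\cdot\dim_HF_i$. Their convolution is carried by the closed invariant set $F_1+\cdots+F_n$. The dimension of this set is therefore at least $1-D(\mu_1*\cdots*\mu_n)/\log p$. Now apply Theorem 1.1(i). □

## 9. Examples and questions

**1.** The extremal examples are ergodic approximations to mixtures of two measures.

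*Proof of Theorem 1.1(ii).* For $0\le h\le\log p$, let $\nu[h]$ attain the maximum defining $\rho(h)$. Its entropy is exactly $h$, because $\rho$ is strictly decreasing. Since $\rho^2$ is continuous, there are $t_i\in[0,1]$ and $h_i',h_i''$ with
$$h_i=t_ih_i'+(1-t_i)h_i'',\qquad R(h_i)=t_i\rho(h_i')^2+(1-t_i)\rho(h_i'')^2.$$
The measure $\nu_i=t_i\nu[h_i']+(1-t_i)\nu[h_i'']$ has entropy $h_i$. Expand $\nu_1*\cdots*\nu_n$ as a mixture of $2^n$ convolutions, and apply (1) to each of them. As $D$ is affine,
$$D(\nu_1*\cdots*\nu_n)\ge\frac12\prod_iR(h_i).$$

Convolution is weak* continuous and $D$ is lower semicontinuous. So it remains to approximate an invariant $\nu$ of entropy $h\in(0,\log p)$ by ergodic measures of exactly that entropy.

For small $\varepsilon>0$ and $h/(2\log p)\le s\le1$, consider
$$\nu^s=(1-\varepsilon)\nu+\varepsilon\big(s\lambda+(1-s)\delta_0\big).$$
Its entropy is below $h$ at the left endpoint of the range of $s$, and above $h$ at the right endpoint. Take the $m$-step Markov measure that agrees with $\nu^s$ on blocks of $m+1$ digits. It is mixing, since all these blocks have positive mass. Its entropy is continuous in $s$, and tends to $h(\nu^s)$ as $m\to\infty$. For large $m$, some $s$ therefore gives entropy exactly $h$.

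These measures approach $\nu$ when $\varepsilon$ is small and $m$ is large. Making the same choices for equal $h_i$ proves the last assertion of the theorem. □

**2.** The concave majorant cannot in general be omitted. The pressure $P$ is analytic and the functions $\cos2\pi p^jx$ are orthogonal, so $P(t)=t^2/4+O(t^3)$ and $I(r)\sim r^2$ as $r\to0$; see [1]. Thus $\rho(h)^2\sim\log p-h$ as $h\to\log p$. For $p=2$, Proposition 1.2 then gives $R(h)>\rho(h)^2$ for all $h<\log2$ close to $\log2$. For which $p$ is $\rho^2$ itself concave?

**3.** We have not determined the best constant in Theorem 1.1. For fixed $h\in(0,\log p)$, does
$$R(h)^{-n}\sup\{D(\mu^{*n}):h(\mu)=h\}$$
converge as $n\to\infty$? The relation $I(r)\sim r^2$ suggests that the limit is $1$.
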